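\documentclass[a4paper,reqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ul}{\underline}
\newcommand{\AKSZ}{\textsf{\tiny AKSZ}}
\DeclareMathOperator{\tr}{tr}
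\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ima}{Im}

\title{A short proof of the BV pushforward theorem\\ for Palatini--Cartan gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Canepa and Cattaneo that, on a cylinder of dimension $N\ge4$, a BV pushforward takes standard Palatini--Cartan gravity to its AKSZ version. The proof rests on the fact that the second structural constraint is the BV variation of the first.
\end{abstract}

\tableofcontents

\section{Introduction}

The fields of Palatini--Cartan (PC) gravity on an $N$-dimensional manifold $M$ are a coframe $\be\colon TM\xrightarrow{\sim}\mathcal V$ and an orthogonal connection $\bom$ on $\mathcal V$, a fixed oriented vector bundle with a Lorentzian or Euclidean inner product. The action is
\[
\int_M \bb\,F_{\bom},\qquad \bb\coloneqq\frac{\be^{N-2}}{(N-2)!}.
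\]
On a cylinder $M=\Sigma\times I$ with $N\ge4$, the theory has two BV descriptions. The standard one, $\mathfrak F_s$ \cite{Pig,CS}, is covariant, but already for $N=4$ it fails to induce a BFV theory on the boundary \cite{CS}. The other one, $\mathfrak F_{\AKSZ}$, is built by the AKSZ construction \cite{AKSZ} from the BFV theory of \cite{CCSa}, so it does not have this defect. Canepa, Cattaneo and Schiavina \cite{CCSb} identified it with the subtheory $\mathfrak F_r\subset\mathfrak F_s$ cut out by two \emph{structural constraints}.

Canepa and Cattaneo then proved that $\mathfrak F_r$ is a BV pushforward of $\mathfrak F_s$, also when $I$ has endpoints \cite[Theorems 15 and 27]{CC}. They write down a symplectomorphism in components and verify it by matching about two hundred labelled terms. We prove the same result, for all $N\geq 4$ and for slices of any nondegenerate signature, along the same chain of theories:
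\[
\mathfrak F_s\ \xleftrightarrow{\ \text{Theorem \ref{t:split}}\ }\ \mathfrak F_H\ \xrightarrow[\text{BV pushforward}]{\ \text{Theorems \ref{t:main}, \ref{t:boundary}}\ }\ \mathfrak F_r\ \xleftrightarrow{\ \text{\cite{CCSb}}\ }\ \mathfrak F_{\AKSZ}.
\]
Three observations replace the computation.
\begin{enumerate}
\item The structural constraints have the form $\Theta=0$ and $Q\Theta=0$, where $Q$ is the BV differential.
\item After a change of ghost, the antifields of the coframe and of the ghosts are unconstrained, and they enter the action and the Liouville form in the same way. Their transformation, which is the complicated part of the symplectomorphism, never has to be written down.
\item The quadratic form to be integrated is $1-3\Alt$, where $\Alt$ is a projection.
\end{enumerate}

Several ideas come from earlier work. The overall strategy and the choice of the field to be integrated are those of \cite{CC}, and our map is a covariant variant of the one found there. Classically, this field was eliminated in \cite{MERC,CCham}. The first observation places the problem in the theory of generalized auxiliary fields \cite{Hen,DGH}; the $Q$-invariance of the constraints is noted in \cite[Remark 53]{CCSb}. The change of ghost is standard. The combination $\bom^\dag-\iota_{\bxi}\bc^\dag$ that it produces also appears in \cite{CF}, which extends the method of \cite{CC} to supergravity.

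We use no lemma of \cite{CC}. Apart from the standard BV theory, the only result on gravity that we quote is the last arrow above, which is also an input of \cite{CC}. Our intermediate theory $\mathfrak F_H$ corrects the one in \cite{CC} by terms that vanish in the chosen gauge (Remark~\ref{r:compare}).

\subsection*{Summary of the paper}
Section~\ref{s:general} treats Gaussian BV pushforwards, and Section~\ref{s:two} defines the two theories. The symplectomorphism is constructed in Section~\ref{s:bundle} and the integral is computed in Section~\ref{s:push}. Up to that point $I$ is a circle, or an open interval with fall-off conditions under which total derivatives integrate to zero. Section~\ref{s:boundary} covers compact intervals.

\section{Generalities on Gaussian BV pushforwards}\label{s:general}

Let $\F_1$ be a $(-1)$-symplectic manifold and $V$ a vector space, both of finite dimension. Let $\F_f=T^*[-1]V$, with coordinates $(w,w^\dag)$ and translation-invariant half-density $\mu_f^{1/2}$. The BV pushforward $\mathcal P_V$ integrates half-densities on $\F_1\times\F_f$ over the Lagrangian $V=\{w^\dag=0\}$. It intertwines the BV Laplacians $\Delta=\Delta_1+\Delta_f$ and $\Delta_1$ \cite[Section 2.2.2]{CMR}. If $\mu^{1/2}e^{\frac i\hbar S}$ is $\Delta$-closed, multiplication by it transports $\Delta$ to functions, and this defines the complex of observables. We take observables to be polynomial in $(w,w^\dag)$.

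The following lemma is standard; see \cite{GJF,CM} for perturbative versions.

\begin{lemma}\label{l:gauss}
Let $S=S_1+\frac12\langle w,Aw\rangle+R$. Assume that $S_1$ and the nondegenerate symmetric form $A$ depend only on $\F_1$, and that $R$ is polynomial in $(w,w^\dag)$ and vanishes for $w^\dag=0$. Let $\mu^{1/2}=\mu_0^{1/2}\mu_f^{1/2}$, with $\mu_0^{1/2}$ a nowhere vanishing half-density on $\F_1$. Then
\[
\mathcal P_V\big(\mu^{1/2}e^{\frac i\hbar S}\big)=\mu_1^{1/2}e^{\frac i\hbar S_1},\qquad \mu_1^{1/2}=\mathrm{const}\cdot|\det A|^{-1/2}\mu_0^{1/2}.
\]
If $\mu^{1/2}e^{\frac i\hbar S}$ is $\Delta$-closed, then $\mathcal P_V$ induces a quasiisomorphism on observables.
\end{lemma}

\begin{proof}
The first claim is the Fresnel integral. Since the $w^\dag_k$ are odd, $e^{\frac i\hbar R}$ is an invertible polynomial. So observables correspond to the half-densities $f\,e^{\frac i{2\hbar}\langle w,Aw\rangle}\mu_f^{1/2}$, where $f$ is a half-density on $\F_1$ depending polynomially on $(w,w^\dag)$. The operator $\Delta_f$ acts on $f$ as $\sum_k(\partial_{w^k}+\frac i\hbar(Aw)_k)\partial_{w_k^\dag}$.

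Replace $f$ by $\exp(\frac{i\hbar}2\langle\partial_w,A^{-1}\partial_w\rangle)f$. Then $\Delta_f$ becomes the Koszul differential $\frac i\hbar\sum_k(Aw)_k\partial_{w^\dag_k}$ and, by Wick's formula, $\mathcal P_V$ becomes an invertible multiple of evaluation at $w=w^\dag=0$. Hence $\mathcal P_V$ is onto and its kernel is $\Delta_f$-acyclic.

Finally, $\Delta_1$ preserves the degree in $w^\dag$ and $\Delta_f$ lowers it by one. So the lowest component of a $\Delta$-cocycle in the kernel is $\Delta_f$-closed, and can be removed by subtracting a $\Delta$-coboundary. As the degree is bounded, the kernel is $\Delta$-acyclic.
\end{proof}

\begin{remark}\label{r:infinite}
In field theory we understand pushforwards as in \cite[Remark 1]{CC}. Gaussian integrals are defined by the finite-dimensional rules, the determinant is absorbed into the half-density, and statements involving $\Delta$ presuppose a regularization. What has to be proved is therefore the normal form assumed in Lemma~\ref{l:gauss}. This is an exact statement about local functionals. Our $A$ will contain no derivatives, so the integral is finite-dimensional at each point of $M$.
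\end{remark}

\section{The two BV theories on a cylinder}\label{s:two}

We write $\Omega^{i,j}=\Omega^i(M,\wedge^j\mathcal V)$, omit wedge signs, and identify $\Omega^{N,N}$ with densities. Signs follow the total parity, that is, $i+j$ plus the ghost number. The derivations $d$, $\delta$ and $Q$ are odd, while $\iota_\bxi$ and $\iota_Q$ are even. The bracket is the action of $\wedge^2\mathcal V\cong\mathfrak{so}(\mathcal V)$.

This action is trivial on $\wedge^N\mathcal V$. Hence, for $\ba,\ba'\in\Omega^{1,2}$ of any ghost number,
\begin{equation}\label{e:B}
B(\ba,\ba')\coloneqq\bb\,[\ba,\ba']=\ba\,[\ba',\bb].
\end{equation}
The density-valued form $B$ is graded antisymmetric, hence symmetric in ghost number zero, and
\begin{equation}\label{e:expand}
\bb F_{\bom+\ba}=\bb F_\bom+\ba\,d_\bom\bb+\tfrac12B(\ba,\ba)+d(\bb\ba).
\end{equation}

\subsection{The \emph{standard} theory}

\begin{definition}[\cite{Pig,CS}]
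Let $\bxi\in\mathfrak X[1](M)$ and $\bc\in\Omega^{0,2}[1]$ be the ghosts. Define the odd derivation $\sfL\coloneqq\iota_\bxi d_\bom-d_\bom\iota_\bxi-[\bc,\,\cdot\,]$ and set
\[
Q\be=\sfL\be,\qquad Q\bom=\iota_\bxi F_\bom-d_\bom\bc,\qquad Q\bc=\tfrac12\iota_\bxi\iota_\bxi F_\bom-\tfrac12[\bc,\bc],\qquad Q\bxi=\tfrac12[\bxi,\bxi].
\]
The \emph{standard} theory $\mathfrak F_s$ lives on the $(-1)$-shifted cotangent bundle $\F_s$ of the space of these four fields, with
\[
\vartheta=\int_M-\delta\be\,\be^\dag+\delta\bom\,\bom^\dag+\delta\bc\,\bc^\dag+\iota_{\delta\bxi}\bxi^\dag,\qquad
\varpi_s=\delta\vartheta,\qquad S_s=\iota_Q\vartheta+\int_M\bb F_\bom .
\]
The equation $\iota_Q\varpi_s=\delta S_s$ extends $Q$ to the antifields, and $Q^2=0$.
\end{definition}

A cosmological term depends on $\be$ alone and may be added without affecting any argument below. Fix a reference connection $\bom_0$ and put
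\[
\gamma\coloneqq\bc-\iota_\bxi(\bom-\bom_0),\qquad y\coloneqq(\be,\bxi,\gamma),\qquad \bpi\coloneqq\bom^\dag-\iota_\bxi\bc^\dag,\qquad \nabla\coloneqq Q-\sfL .
\]
Thus $\nabla$ is an odd derivation on field-dependent forms. Since $(\iota_\bxi\delta\bom)\bc^\dag=-\delta\bom\,\iota_\bxi\bc^\dag$, we get
\begin{equation}\label{e:new}
\vartheta=\int_M\delta y\,y^\dag+\delta\bom\,\bpi,\qquad S_s=\int_M\bb F_\bom+(Qy)\,y^\dag+(Q\bom)\,\bpi ,
\end{equation}
where the first equation defines $y^\dag$. From now on our coordinates on $\F_s$ are $(y,y^\dag,\bom,\bpi)$.

\begin{lemma}\label{l:Q}
The operator $\sfL$ and the variation $Qy$ depend only on $y$. The variation $Q\bom$ is affine in $\bom$, with linear part $\sfL$. Moreover,
\begin{equation}\label{e:nabla}
\nabla\be=0,\qquad\nabla\bpi=d_\bom\bb .
\end{equation}
\end{lemma}

\begin{proof}
In a local orthonormal frame of $\mathcal V$, let $s=\iota_\bxi\bom$ and $\gamma'=\bc-s=\gamma-\iota_\bxi\bom_0$. Note that $\gamma'$ is a function of $y$. With $L_\bxi=\iota_\bxi d-d\iota_\bxi$, the definitions read
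\[
\sfL=L_\bxi-[\gamma',\,\cdot\,],\qquad Q\bom=L_\bxi\bom-[\gamma',\bom]-d\gamma'.
\]
From $\iota_{Q\bxi}\bom=\iota_\bxi ds-\frac12\iota_\bxi\iota_\bxi d\bom$ and $\iota_\bxi\iota_\bxi F_\bom=\iota_\bxi\iota_\bxi d\bom+[s,s]$ we also get
\[
Q\gamma'=Q\bc-\iota_{Q\bxi}\bom-\iota_\bxi Q\bom=L_\bxi\gamma'-\tfrac12[\gamma',\gamma'].
\]
This proves the first two claims, and $\nabla\be=0$ holds by definition. Finally, $Q\bpi$ is the coefficient of $\delta\bom$ in $\delta S_s$, which is $d_\bom\bb+\sfL\bpi$ by \eqref{e:expand} and \eqref{e:new}.
\end{proof}

\subsection{The \emph{restricted} theory}

Let $M=\Sigma\times I$ with $\Sigma$ closed. We use local coordinates $x^a$ on $\Sigma$ and $x^n$ on $I$. A form splits as $\boldsymbol\phi=\phi+\ul{\phi_n}$, where $\phi$ is a form along $\Sigma$ and an underline marks a multiple of $dx^n$. We write $\phi_a=\iota_{\partial_a}\phi$. Let $W^{i,j}$ be multiplication by $e^{N-3}$ on forms of type $(i,j)$ along $\Sigma$.

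As in \cite{CC}, we fix a nowhere vanishing section $\epsilon_n$ of $\mathcal V$, constant along $I$. In both theories we impose the open conditions that $(e_a,\epsilon_n)$ is a frame and that $g_{ab}=(e_a,e_b)$ is nondegenerate. Components in this frame are written $Y=Y^{[a]}e_a+Y^{[n]}\epsilon_n$.

Write $\ul{e_n}=dx^n(z^ae_a+\lambda\epsilon_n)$; the function $\lambda$ has no zeros. Put $\ul\lambda=\lambda\,dx^n$ and $\theta^a=dx^a+z^adx^n$. For a form $\phi$ along $\Sigma$, let $\widehat\phi=\phi+dx^n\iota_z\phi$ be the result of substituting $\theta^a$ for $dx^a$. This operation respects products and brackets, and
\begin{equation}\label{e:e}
\be=\widehat e+\ul\lambda\,\epsilon_n=\theta^ae_a+\ul\lambda\,\epsilon_n .
\end{equation}
Let $Z=\omega^\dag-c_n^\dag\xi^n$ be the part of $\bpi$ along $\Sigma$, and define
\[
\ul{\mathfrak W^\dag}\coloneqq\bpi-\widehat Z=\ul{\omega_n^\dag}-\iota_\xi\ul{c_n^\dag}-dx^n\iota_zZ,\qquad X\coloneqq\sfL\epsilon_n .
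\]

\begin{definition}[\cite{CCSb}]
The \emph{restricted} theory $\mathfrak F_r=(\F_r,S_r,\varpi_r,Q_r)$ is the restriction of $\mathfrak F_s$ to the locus $\F_r$ of the \emph{structural constraints}
\begin{gather}
\ul{\mathfrak W^\dag}=dx^n\,W^{1,1}(\tau)\quad\text{for some }\tau,\label{e:C1}\\
\tfrac1{(N-4)!}\,\epsilon_ne^{N-4}d_\omega e-(N-3)\,\epsilon_ne^{N-4}\tau\,d_\Sigma\xi^n+X^{[a]}Z_a\in\Ima W^{1,1}.\label{e:C2}
\end{gather}
\end{definition}

Lemma~\ref{l:algebra} shows that $\tau$ is unique, and Lemma~\ref{l:constraints} that $Q$ is tangent to $\F_r$.\footnote{In \cite{CC} the two numerical factors in \eqref{e:C2}, which equal $1$ for $N=4$, are not displayed, and $[c,\epsilon_n]$ enters $X$ with the other sign. Both \cite{CCSb} and \cite{CC} require $Q$ to be tangent to $\F_r$, so the $Q$-variation of \eqref{e:C1} must vanish there. By Lemma~\ref{l:constraints}, this forces the signs and factors given here.} The link with the boundary is the following result.

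\begin{theorem}[\cite{CCSb}]\label{t:AKSZ}
Let $\mathfrak F^\partial$ be the BFV theory of PC gravity of \cite{CCSa}, defined with the same $\epsilon_n$. Let $\mathfrak F_{\AKSZ}$ be the AKSZ theory with source $T[1]I$ and target $\mathfrak F^\partial$, on the open set where the resulting coframe on $M$ is nondegenerate. There is a symplectomorphism $\varphi\colon\F_{\AKSZ}\to\F_r$ that intertwines the actions and the cohomological vector fields.
\end{theorem}

\section{From the standard theory to a BV bundle}\label{s:bundle}

\subsection{The auxiliary part of the connection}

Let $K$ be the bundle over $M$ of tensors $w\in T^*\Sigma\otimes\wedge^2T\Sigma$ with $w_a^{ab}=0$. It does not depend on the fields. Define
\[
J(w)\coloneqq\tfrac12\,w_a^{bc}\,\theta^ae_be_c,\qquad K_\be\coloneqq J(K)\subset T^*M\otimes\wedge^2\mathcal V .
\]
Every $\bu\in K_\be$ equals $\widehat u$, where $u$ is its part along $\Sigma$. Part (1) of the next lemma goes back to \cite{CCSa}, and part (3) is \cite[Lemma 13]{CC}; we prove both.

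\begin{lemma}\label{l:algebra}
The following hold at every point of $M$.
\begin{enumerate}
\item[(1)] $\ker W^{1,2}=\{u:\bu\in K_\be\}$. The map $W^{1,1}$ is injective, and its image is the annihilator of $\ker W^{1,2}$ under the wedge product.
\item[(2)] If $\bu\in K_\be$, then $\bu\,\be^{N-3}=(N-3)\,u\,\ul\lambda\,\epsilon_ne^{N-4}$ and $\bu\,\bb=0$.
\item[(3)] On $K_\be$ we have $B(\bu,\bu)=\frac1{(N-3)!}\ul{e_n}e^{N-3}[u,u]$, and this form is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\mathcal V$ with $T\Sigma\oplus\mathbb R\epsilon_n$ by means of $e$. For $\beta\in\wedge^2T^*\Sigma\otimes\wedge^2T\Sigma$, expanding $e^{N-3}=(dx^ae_a)^{N-3}$ gives
\begin{equation}\label{e:trace}
e^{N-3}\beta=C\,\beta_{ab}^{ab}\,e^{N-1},\qquad C\neq0 .
\end{equation}

(1) Write forms of types $(1,2)$ and $(1,1)$ along $\Sigma$ as $u+\epsilon_nk$ and $s+\epsilon_nf$, with $u,k,s,f$ free of $\epsilon_n$. By \eqref{e:trace}, the product $e^{N-3}(u+\epsilon_nk)(s+\epsilon_nf)$ is $\epsilon_ne^{N-1}$ times
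\[
C_1\big(\tr k\,\tr s-\tr(ks)\big)+C_2\,u_a^{ab}f_b,\qquad C_1,C_2\ne0 .
\]
The map $k\mapsto(\tr k)1-k$ is invertible because $\dim\Sigma\neq1$, and $u\mapsto u_a^{ab}$ is onto. So the left kernel of this pairing is $\{k=0,\ u_a^{ab}=0\}$ and its right kernel is zero. These are the kernels of $W^{1,2}$ and $W^{1,1}$. The two maps are transposes of each other, which gives the last claim.

(2) Expand $\be^{N-3}$ using \eqref{e:e}, and use $ue^{N-3}=0$. Multiplying the result by $\be$ gives zero.

(3) Since $[\bu,\bu]=\widehat{[u,u]}$ and there are no $N$-forms along $\Sigma$, we have $B(\bu,\bu)=\frac1{(N-3)!}\ul\lambda\epsilon_ne^{N-3}[u,u]$. Here $\ul\lambda\epsilon_n$ may be replaced by $\ul{e_n}$, because $\wedge^NT\Sigma=0$. Move indices with $g$. By \eqref{e:trace} and $u_a^{ab}=0$, the form is a nonzero multiple of
\[
2\,u^{abc}u_{bac}=\big\langle u,(1-3\Alt)u\big\rangle_g,\qquad (\Alt u)_{abc}=\tfrac13(u_{abc}+u_{bca}+u_{cab}).
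\]
The projection $\Alt$ preserves $K$, so $1-3\Alt$ is invertible on $K$, with eigenvalues $1$ and $-2$. The pairing $\langle\ ,\,\rangle_g$ is nondegenerate on $K$, since the tensors $g_{ab}t_c-g_{ac}t_b$ form a complement orthogonal to $K$.
\end{proof}

By (3), every $\ba\in\Omega^{1,2}$ is uniquely the sum of a section of $K_\be$ and a form $\ba^\perp$ that is $B$-orthogonal to $K_\be$.

\subsection{The structural constraints}

\begin{lemma}\label{l:constraints}
Let $\bu=J(w)$, where $w$ runs over the field-independent sections of $K$. Then $\F_r$ is the locus where all the densities $\Theta_w\coloneqq\bu\,\bpi$ and $Q\Theta_w$ vanish. Equivalently, it is given by
\begin{equation}\label{e:constraints}
\bu\,\bpi=0,\qquad \bu\,d_\bom\bb-(\nabla\bu)\,\bpi=0 .
\end{equation}
In particular, $Q$ is tangent to $\F_r$. The expressions $\bu\,d_\bom\bb$ and $(\nabla\bu)^\perp$ are $C^\infty(M)$-linear in $w$ and contain no derivatives of the fields along $I$.
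\end{lemma}

\begin{proof}
The form $Z$ has top degree along $\Sigma$, so $\theta^a\widehat Z=0$. Hence $\bu\,\bpi=u\,\ul{\mathfrak W^\dag}$, and by Lemma~\ref{l:algebra}(1) the first equation in \eqref{e:constraints} is \eqref{e:C1}. Where it holds we have $\sfL\Theta_w=0$, so \eqref{e:nabla} gives
\[
-Q\Theta_w=-\nabla\Theta_w=\bu\,d_\bom\bb-(\nabla\bu)\,\ul{\mathfrak W^\dag}-(\nabla\bu)\,\widehat Z .
\]
We show that these are the three terms of \eqref{e:C2}. First, by Lemma~\ref{l:algebra}(2),
\begin{equation}\label{e:t1}
\bu\,d_\bom\bb=\tfrac1{(N-3)!}\,\bu\,\be^{N-3}d_\bom\be=\tfrac1{(N-4)!}\,u\,\ul\lambda\,\epsilon_ne^{N-4}d_\omega e .
\end{equation}
Next, apply $\nabla$ to the identity $\bu\,dx^n\be^{N-3}=0$. Since $\nabla\be=0$ and $\nabla dx^n=d\xi^n$, we get $(\nabla\bu)\,dx^n\be^{N-3}=\bu\,\be^{N-3}d\xi^n$. Multiplying by $\tau$ gives
\begin{equation}\label{e:t2}
(\nabla\bu)\,\ul{\mathfrak W^\dag}=(N-3)\,u\,\ul\lambda\,\epsilon_ne^{N-4}\tau\,d_\Sigma\xi^n .
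\end{equation}
Last, apply $\nabla$ to \eqref{e:e}, using $\nabla\epsilon_n=-X$. Modulo the forms $\theta^b$ this gives $(\nabla\theta^a)e_a+(\nabla\ul\lambda)\epsilon_n+\ul\lambda X\equiv0$, so $\nabla\theta^a\equiv-\ul\lambda X^{[a]}$. Now $\bu=\theta^au_a$, and contracting $uZ=0$ gives $u_aZ=uZ_a$. Therefore
\begin{equation}\label{e:t3}
(\nabla\bu)\,\widehat Z=-\ul\lambda X^{[a]}u_aZ=-u\,\ul\lambda\,X^{[a]}Z_a .
\end{equation}
So $-Q\Theta_w$ is $u\,\ul\lambda$ times the expression in \eqref{e:C2}. By Lemma~\ref{l:algebra}(1), it vanishes for all $w$ exactly when \eqref{e:C2} holds. Tangency follows from $Q^2=0$.

The last assertion can be read off from \eqref{e:t1}--\eqref{e:t3}. Indeed, \eqref{e:t2} and \eqref{e:t3} give the product of $\nabla\bu$ with an arbitrary $\bpi$ annihilating $K_\be$, so they determine $\nabla\bu$ modulo $K_\be$.
\end{proof}

Replacing $\bom$ by $\bom+\ba$ at fixed $y$ adds $B(\bu,\ba)$ to the second expression in \eqref{e:constraints}. Thus $\F_r$ is a submanifold with a simple description: $y$ and $y^\dag$ are free, $\bpi$ annihilates $K_\be$, and each class of connections modulo $K_\be$ contains exactly one admissible $\bom$.

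\subsection{The symplectomorphism}

Let $\F_H$ consist of a point $(y,y^\dag,\bom,\bpi)$ of $\F_r$ together with sections $w$ and $m$ of $K$, of ghost numbers $0$ and $-1$. We extend $Q$ from $\F_r$ to $\F_H$ by $Qw=Qm=0$. This extension is only a tool; it is not the BV differential of $\F_H$. Define
\[
\bv\coloneqq J(w),\qquad\bmm\coloneqq J(m),\qquad\bv^\dag\coloneqq[\bmm,\bb],\qquad\bnu\coloneqq(\nabla\bmm)^\perp .
\]
The forms $\bv$ and $\bnu$ are odd, like $\bom$, and the forms $\bmm$ and $\bv^\dag$ are even, like $\bpi$. By Lemma~\ref{l:Q}, all four depend only on $(y,w,m)$.

\begin{theorem}\label{t:split}
There is a local expression $r$, independent of $y^\dag$ and linear in $(w,m)$, such that
\[
\Phi\colon\F_H\to\F_s,\qquad (y,y^\dag,\bom,\bpi;w,m)\mapsto(y,\ y^\dag-r,\ \bom+\bv+\bnu,\ \bpi+\bv^\dag)
\]
is a diffeomorphism with
\begin{align}
\Phi^*\varpi_s&=\varpi_H\coloneqq\varpi_r+\int_M\delta\bv\,\delta\bv^\dag,\label{e:varpiH}\\
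\Phi^*S_s&=S_H\coloneqq S_r+\int_M\tfrac1{2(N-3)!}\,\ul{e_n}e^{N-3}[v,v]+(\sfL\bv)\,\bv^\dag-\tfrac12B(\bnu,\bnu).\label{e:SH}
\end{align}
Both $\Phi$ and $\Phi^{-1}$ are local and contain no derivatives along $I$.
\end{theorem}

\begin{proof}
By \eqref{e:constraints} and the definition of $\bnu$, the following identities hold on $\F_H$:
\begin{equation}\label{e:ids}
\bv\,\bpi=0,\qquad\bnu\,\bv^\dag=0,\qquad\bv\,d_\bom\bb-(\nabla\bv)\,\bpi=0,\qquad G\coloneqq\bmm\,d_\bom\bb+\bnu\,\bpi=0 .
\end{equation}
The second is $B(\bnu,\bmm)=0$, and the last is $\nabla(\bmm\,\bpi)=0$.

\smallskip\noindent\emph{The symplectic form.} Expanding the product gives
\begin{gather*}
\int_M\delta(\bom+\bv+\bnu)\,(\bpi+\bv^\dag)=\rho+\int_M\delta\bom\,\bpi+\delta\bv\,\bv^\dag+\delta(\bnu\,\bpi),\\
\rho\coloneqq\int_M\delta\bv\,\bpi+\delta\bnu\,\bv^\dag+\delta\bom\,\bv^\dag+\bnu\,\delta\bpi .
\end{gather*}
We claim that $\rho$ involves only $\delta y$. Let $\delta_y$ denote the variation of an expression at fixed $\bom,\bpi,w,m$. The identities \eqref{e:ids} hold for all $w$ and $m$, and $\bnu$ is orthogonal to all of $K_\be$. So $\delta w$ and $\delta m$ drop out of $\delta\bv\,\bpi$, $\delta\bnu\,\bv^\dag$ and $\delta G$. By \eqref{e:B}, $\bmm\,[\delta\bom,\bb]=-\delta\bom\,\bv^\dag$, and hence
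\[
0=\delta G=\delta_yG-\delta\bom\,\bv^\dag-\bnu\,\delta\bpi .
\]
It follows that $\rho=\int_M\delta_y\bv\,\bpi+\delta_y\bnu\,\bv^\dag+\delta_yG$. By Lemma~\ref{l:constraints}, no derivatives along $I$ occur here. Integrating by parts along $\Sigma$, we obtain
\begin{equation}\label{e:r}
\rho=\int_M\delta y\;r,
\end{equation}
and we take this as the definition of $r$. By \eqref{e:new}, the shift of $y^\dag$ then cancels $\rho$:
\[
\Phi^*\vartheta=\vartheta|_{\F_r}+\int_M\delta\bv\,\bv^\dag+\delta\int_M\bnu\,\bpi .
\]
Applying $\delta$ gives \eqref{e:varpiH}.

\smallskip\noindent\emph{The action.} The shift of $y^\dag$ contributes $-\int_M(Qy)\,r$ to the action. As $Q$ is a vector field on $\F_H$, we may contract \eqref{e:r} with it:
\[
\int_M(Qy)\,r=\iota_Q\rho=\int_M(Q\bv)\,\bpi+(Q\bnu)\,\bv^\dag+(Q\bom)\,\bv^\dag+\bnu\,Q\bpi .
\]
By Lemma~\ref{l:Q}, the last term of $S_s$ in \eqref{e:new} pulls back to $(Q\bom+\sfL\bv+\sfL\bnu)(\bpi+\bv^\dag)$. For the first term we use \eqref{e:expand} with $\ba=\bv+\bnu$, noting that $B(\bv,\bnu)=0$. Here $\bb\ba=0$, because $\bb$ annihilates $K_\be$ and $\bb\,\nabla\bmm=\nabla(\bb\,\bmm)=0$. The two terms $(Q\bom)\bv^\dag$ cancel, and we are left with
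\begin{align*}
\Phi^*S_s-S_r=\int_M{}&\tfrac12B(\bv,\bv)+(\sfL\bv)\,\bv^\dag+\Big(\bv\,d_\bom\bb-(\nabla\bv)\,\bpi\Big)\\
&+\Big(\bnu\,d_\bom\bb+(\sfL\bnu)\,\bpi-\bnu\,Q\bpi\Big)+\Big(\tfrac12B(\bnu,\bnu)-(\nabla\bnu)\,\bv^\dag\Big).
\end{align*}
The first large bracket vanishes by \eqref{e:ids}. By \eqref{e:nabla}, the second is the total derivative $\sfL(\bnu\,\bpi)=-d\iota_\bxi(\bnu\,\bpi)$. For the third, apply $\nabla$ to $\bnu\,\bv^\dag=0$ to get
\[
(\nabla\bnu)\,\bv^\dag=\bnu\,[\nabla\bmm,\bb]=B(\bnu,\nabla\bmm)=B(\bnu,\bnu).
\]
Together with Lemma~\ref{l:algebra}(3), this proves \eqref{e:SH}.

\smallskip\noindent\emph{The inverse.} Let $(y,y'^\dag,\bom',\bpi')\in\F_s$. The constraints \eqref{e:constraints} for $\bpi=\bpi'-\bv^\dag$ and $\bom=\bom'-\bv-\bnu$ read
\[
B(\bu,\bmm)=\bu\,\bpi',\qquad B(\bu,\bv)=\bu\,d_{\bom'}\bb-(\nabla\bu)^\perp\bpi\qquad\text{for all }\bu\in K_\be .
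\]
By Lemma~\ref{l:algebra}(3), the first equation has a unique pointwise solution $\bmm$, which determines $\bpi$ and $\bnu$. The second then has a unique pointwise solution $\bv$, which determines $\bom$. Finally $y^\dag=y'^\dag+r$.
\end{proof}

\begin{remark}\label{r:compare}
We compare Theorem~\ref{t:split} with \cite[Theorem 11]{CC}; nothing below depends on this. By \eqref{e:B} and Lemma~\ref{l:algebra}(2), multiples of $dx^n$ are $B$-orthogonal to $K_\be$, so $\bv^\dag$ is a multiple of $dx^n$. Hence only the parts of $\delta\bv$ and $\sfL\bv$ along $\Sigma$ matter, namely $\delta v$ and $L_\xi^\omega v-[c,v]+\xi^nd_{\omega_n}v-d_\Sigma\xi^n\,\iota_zv$. Up to sign conventions we thus recover the formulas of \cite{CC}, with two differences: there the antifield has the form $\epsilon_ne^{N-4}[\ul\mu^\dag,e]$, and the term $B(\bnu,\bnu)$ is absent. Neither difference is visible at $\bv^\dag=0$.

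The printed formula does need a correction. Equations \eqref{e:t2} and \eqref{e:t3} say that, modulo $K_\be$,
\[
\nabla\bu\equiv\sigma(u)\coloneqq-\ul\lambda X^{[a]}u_a\pm\lambda\,u_a^{bc}\,\partial_c\xi^n\,\theta^ae_b\epsilon_n .
\]
The antifield of \cite{CC} annihilates $\sigma(u)$, so the action given there makes $\bv$ vary by $\sfL\bv+\sigma(v)$. Its master equation at order $v^2$ then requires $\int_MB(\bv,\sigma(v))=0$. By \eqref{e:trace}, the integrand is a nonzero multiple of $(\epsilon_n,e_k)\,w_a^{bk}w_b^{ac}\,\partial_c\xi^n$. For a totally antisymmetric $w$, for instance, this is generically nonzero when $\epsilon_n$ is not normal to the slices.

Our extra term does not vanish either. Its part linear in $X$ is a nonzero multiple of $X^{[k]}m_k^{ab}g_{bl}m_a^{lc}\partial_c\xi^n$. If $g$ is diagonal and the only independent components of $m$ are the odd variables $m_1^{23}=p$ and $m_2^{31}=q$, this equals $g_{33}\,pq\,(X^{[1]}\partial_1\xi^n-X^{[2]}\partial_2\xi^n)$. It corresponds to the term $e^{N-2}[\nu,X^{(a)}\ul\mu^\dag_a]$, which is set to zero in \cite[Appendix A.2]{CC}.
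\end{remark}

\section{BV pushforward}\label{s:push}

\subsection{Passing to a product}

Let $V=\Gamma(K)$ and $\F_f=T^*[-1]V$, with symplectic form $\int_M\langle\delta w,\delta w^\dag\rangle$.

\begin{proposition}\label{p:product}
There is a symplectomorphism $\psi\colon\F_s\to\F_r\times\F_f$, local and with local inverse, that restricts to the identity $\F_r\to\F_r\times\{0\}$ and takes $S_s$ to
\begin{equation}\label{e:normal}
S_r+\frac12\int_MB(\bv,\bv)+R,\qquad R=-\int_M\Big((\nabla\bv)\,\bv^\dag+\tfrac12B(\bnu,\bnu)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We compose $\Phi^{-1}$ with a change of coordinates on $\F_H$. Define $w^\dag$ by $\langle w',w^\dag\rangle=J(w')\,\bv^\dag=B(J(w'),\bmm)$ for all $w'\in K$. By Lemma~\ref{l:algebra}(3), $m\mapsto w^\dag$ is a pointwise linear isomorphism. We have
\[
\delta\bv\,\bv^\dag=\langle\delta w,w^\dag\rangle+\delta_y\bv\,\bv^\dag,
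\]
and the last term is $\delta y\,r'$ for some $r'$ that is algebraic in $\be$ and bilinear in $(w,w^\dag)$. Since $y^\dag$ is free on $\F_r$, we may use $y^\dag+r'$ in its place. This turns $\varpi_H$ into the product form. It adds $-\int_M(Qy)\,r'=-\int_M(Q\bv)\,\bv^\dag$ to the expression \eqref{e:SH}, which gives \eqref{e:normal}.
\end{proof}

\subsection{The integral and the quasiisomorphism}

We can now prove the main theorem. Integrals are understood as in Remark~\ref{r:infinite}.

\begin{theorem}\label{t:main}
Let $N\ge4$ and $\widetilde{\mathcal P}_V=\mathcal P_V\circ\psi_*$. Let $\mu_s^{1/2}=\psi^*(\mu_0^{1/2}\mu_f^{1/2})$ for any nowhere vanishing half-density $\mu_0^{1/2}$ on $\F_r$. Then
\[
\widetilde{\mathcal P}_V\big(\mu_s^{1/2}e^{\frac i\hbar S_s}\big)=\mu_r^{1/2}e^{\frac i\hbar S_r},
\]
where $\mu_r^{1/2}$ is $\mu_0^{1/2}$ times a Gaussian determinant that depends only on $\be$. The pushforward is a quasiisomorphism on observables. Hence $\mathfrak F_s$ is equivalent to $\mathfrak F_r$, and so to $\mathfrak F_{\AKSZ}$.
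\end{theorem}

\begin{proof}
In \eqref{e:normal}, the quadratic form $\langle w,Aw\rangle=\int_MB(J(w),J(w))$ depends only on $\be$, contains no derivatives, and is nondegenerate at each point by Lemma~\ref{l:algebra}(3). The remainder $R$ is quadratic in $(w,w^\dag)$ and vanishes for $w^\dag=0$. So Lemma~\ref{l:gauss} applies, and Theorem~\ref{t:AKSZ} gives the last statement.
\end{proof}

\begin{remark}
In \cite[Section 5.3]{CC} the quasiisomorphism is understood perturbatively around a classical solution. The criterion there (see also \cite{CM}) is that the quadratic part of the action splits into a base part and an acyclic fiber part. This too is clear from \eqref{e:normal}. A classical solution has $d_\bom\bb=0$ and $\bpi=0$, so it lies in $\F_r$. Every term of $R$ contains a ghost, so $R$ is at least cubic there. The fiber differential is therefore the isomorphism $A$.
\end{remark}

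\begin{remark}
The cycles of integration do not depend on the details of $\psi$. Indeed, $\{w^\dag=0\}$ is the locus \eqref{e:C1}, and the fibers $\{\mathrm{pt}\}\times V$ are the null leaves of $\varpi_s$ on this locus. In particular, we integrate over the same cycles as \cite{CC}.
\end{remark}

\section{Including the boundary}\label{s:boundary}

\subsection{The relaxed pushforward}

Let $I$ be a compact interval, and define $Q$ by the same local formulas. Hamilton's equation now fails by the one-form $\ul\alpha\coloneqq\iota_Q\varpi_s-\delta S_s$. Put $\ul\varpi=\delta\ul\alpha$, and let $\ul S$ be the function of degree $1$ with $\iota_Q\ul\varpi=\delta\ul S$. All three are integrals over $\partial M$ of local expressions in the jets of the fields. Since $Q$ is tangent to $\F_r$, they restrict to the corresponding objects $\ul\alpha_r$, $\ul\varpi_r$, $\ul S_r$ of the restricted theory.

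\begin{definition}[{\cite[Definition 22]{CC}}]
A \emph{good b-condition} is a $Q$-invariant symplectic submanifold $\mathcal B\subset\F_r\times\F_f$ with two properties. The vector fields on $\mathcal B$ that are vertical for the projection $\mathcal B\to\F_r$ lie in the kernel of $\ul\varpi$, and the restrictions of $\ul\alpha$ and $\ul S$ to $\mathcal B$ are pulled back from $\F_r$.
\end{definition}

Here $Q$ is the BV differential of $\F_s$, transported by $\psi$. The \emph{relaxed BV pushforward} is the integral over the part of $V$ that lies in $\mathcal B$. Its boundary data are the one-form and the function on $\F_r$ provided by the definition.

\subsection{Application to PC gravity}

In constructing $\psi$ we integrated by parts along $I$ only once, to discard $\int_M\sfL(\bnu\,\bpi)$. So Proposition~\ref{p:product} remains true once this boundary term is added to $R$, and $R$ still vanishes for $w^\dag=0$.

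\begin{proposition}\label{p:good}
The submanifold $\mathcal B$ on which $w$ and $w^\dag$ vanish to infinite order along $\partial M$ is a good b-condition, with boundary data $\ul\alpha_r$ and $\ul S_r$.\footnote{In \cite{CC} the condition is imposed on $v$ alone. We impose it on the antifield too, because the last term of \eqref{e:SH} makes $Qw$ depend on $w^\dag$. The domain of integration is the same.}
\end{proposition}

\begin{proof}
The pairing of $w$ with $w^\dag$ stays nondegenerate on such sections, so $\mathcal B$ is symplectic. Since $\psi$ and its inverse are local, the remaining conditions involve only jets along $\partial M$. On $\mathcal B$ these jets are the same as if $w$ and $w^\dag$ were identically zero.

Now $Qw$ and $Qw^\dag$ vanish on $\F_r\times\{0\}$ by tangency, so their boundary jets vanish on $\mathcal B$. This is $Q$-invariance. In the same way, $\ul\alpha$ and $\ul S$ restrict to the pullbacks of $\ul\alpha_r$ and $\ul S_r$. Vertical vector fields have zero boundary jets, so they lie in the kernel of $\ul\varpi$.
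\end{proof}

Like every AKSZ theory, $\mathfrak F_{\AKSZ}$ is a BV-BFV theory. Its boundary theory is $\mathfrak F^\partial$, and its projection $p_{\AKSZ}$ is restriction to $\partial I$. Following \cite{CC}, set $p^\partial\coloneqq p_{\AKSZ}\circ\varphi^{-1}$. A \emph{strong BV-BFV equivalence} is a pair of action-preserving symplectomorphisms, in the bulk and on the boundary, that commute with the projections.

\begin{theorem}\label{t:boundary}
The relaxed BV pushforward of $\mathfrak F_s$ along $V$, with b-condition $\mathcal B$, is $\mathfrak F_r$. The triple $(\mathfrak F_r,\mathfrak F^\partial,p^\partial)$ is a BV-BFV theory, strongly BV-BFV equivalent to $(\mathfrak F_{\AKSZ},\mathfrak F^\partial,p_{\AKSZ})$.
\end{theorem}

\begin{proof}
On the domain of integration the action is exactly $S_r+\frac12\int_MB(\bv,\bv)$, and its unique critical point $w=0$ satisfies the b-condition. As in Theorem~\ref{t:main}, the effective action is $S_r$. By Proposition~\ref{p:good} the boundary data are those of $\mathfrak F_r$, and the equation $\iota_{Q_r}\varpi_r=\delta S_r+\ul\alpha_r$ identifies the cohomological vector field with $Q_r$. By Theorem~\ref{t:AKSZ}, $\varphi$ carries the BV-BFV structure of $\mathfrak F_{\AKSZ}$ to $\mathfrak F_r$, and $(\varphi^{-1},\mathrm{id})$ is the required equivalence.
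\end{proof}

\end{document}
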